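\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\TL}{\mathsf{T}_{LLL}}
\newcommand{\TD}{\mathsf{T}_{\mathrm{deg}+1}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A short proof for optimal distributed coloring]{A short proof for distributed coloring\\ with an optimal number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Let $\Delta$ be large and let $k_\Delta\approx\sqrt\Delta$ be the largest integer $k$ with $(k+1)(k+2)\le\Delta$. Bamas and Esperet proved that for $c\ge\Delta-k_\Delta+1$, a $c$-colorable graph of maximum degree $\Delta$ can be $c$-colored efficiently in the \textsf{LOCAL} model. Their algorithm, like the faster one of Flin, Halld\'orsson, Jakob and Maus, rests on a long structural analysis of Molloy and Reed. We give a short proof that uses no result of these papers. It consists of four applications of the Lov\'asz Local Lemma and four instances of $(\deg+1)$-list coloring, with no iterated random process. This removes a factor $(\log\Delta)^{13/12}$ from the number of calls to the Local Lemma made by Bamas and Esperet. It also reproves the theorem of Molloy and Reed that, in this range, a graph is $c$-colorable whenever all its closed neighborhoods are.
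\end{abstract}
\maketitle

\section{Introduction}

Coloring a graph of maximum degree $\Delta$ with $\Delta+1$ colors is a basic task in distributed computing. Its main convenience is that every partial solution can be completed. With fewer colors this fails, and with far fewer colors the problem is no longer local. The point at which locality is lost is known quite precisely.

Write $k_\Delta$ for the largest integer $k$ satisfying $(k+1)(k+2)\le\Delta$. Emden-Weinert, Hougardy and Kreuter~\cite{EHK98} showed that $c$-colorability of graphs of maximum degree $\Delta$ is \textsf{NP}-complete when $3\le c\le\Delta-k_\Delta-1$. Molloy and Reed showed that this range is exact for large fixed $\Delta$. Their proof takes about sixty pages and includes the following statement.

\begin{thm}[\cite{MR14}]\label{thm:mr}
Let $\Delta$ be large enough and $c\ge\Delta-k_\Delta+1$. A graph of maximum degree at most $\Delta$ is $c$-colorable if each of its closed neighborhoods induces a $c$-colorable subgraph.
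\end{thm}

Bamas and Esperet turned that proof into a distributed algorithm. Below, $\TL$ and $\TD$ are the round complexities of the Lov\'asz Local Lemma and of $(\deg+1)$-list coloring (see Section~\ref{sec:prel}).

\begin{thm}[\cite{BE19}]\label{thm:be}
Let $\Delta$ be large enough and $c\ge\Delta-k_\Delta+1$. In an $n$-vertex graph of maximum degree $\Delta$, a randomized \textsf{LOCAL} algorithm can find either a $c$-coloring or a certificate that none exists in
\[O(\TD(n,\Delta))+O((\log\Delta)^{13/12})\cdot\TL(n,\poly\,\Delta)\]
rounds w.h.p. This is $\min\{O((\log\Delta)^{1/12}\log n),\,2^{O(\log\Delta+\sqrt{\log\log n})}\}$.
\end{thm}

They also proved that $c=\Delta-k_\Delta$ requires $\Omega(n/\Delta)$ rounds for infinitely many $\Delta$. Their proof of Theorem~\ref{thm:be} imports two large parts of~\cite{MR14}: a reduction to a highly structured graph, and an iterated semi-random process that colors this graph. The closest later work is by Flin, Halld\'orsson, Jakob and Maus~\cite{FHJM26}. They simplify the second part and bring the complexity down to $\widetilde O(\log^4\log n)$ rounds, but they still take the reduction from~\cite{MR14}.

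We prove the following result without either part. It implies both theorems above.

\begin{thm}\label{thm:main}
Let $\Delta$ be large enough and $c\ge\Delta-k_\Delta+1$. There is a randomized \textsf{LOCAL} algorithm with the following behavior on an $n$-vertex graph $G$ of maximum degree $\Delta$. If $G$ is $c$-colorable, it finds a $c$-coloring. Otherwise, some vertex outputs a subgraph of its closed neighborhood that is not $c$-colorable. The algorithm takes
\[O\big(\TD(n,\Delta)+\TL(n,\poly\,\Delta)\big)\]
rounds w.h.p. This is $\min\{O(\log n),\,2^{O(\log\Delta+\sqrt{\log\log n})}\}$.
\end{thm}

Apart from the two subroutines in the statement, the proof uses only Hall's theorem and the inequalities of Chernoff and McDiarmid. A classical theorem of Gallai serves once, to place the certificate inside a closed neighborhood. Our aim is simplicity, and we do not reprove the running time of~\cite{FHJM26}.

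The main difficulty is that a nearly complete subgraph may force a large stable set to be monochromatic, and this set may have almost $c$ neighbors elsewhere. In earlier proofs such a set is colored before the clique attached to it. Its color must then be chosen from few options, yet randomly enough to keep all nearby cliques colorable. We color it after the clique, with any available color. The one clique vertex that already has this color moves to a small palette reserved for that purpose.

\medskip

Section~\ref{sec:prel} collects the tools. Section~\ref{sec:private} proves a lemma that colors many cliques at once. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which ends with an account of the ideas borrowed from earlier work. Section~\ref{sec:conc} discusses the case $c=\Delta-k_\Delta$.

\section{Preliminaries}\label{sec:prel}

\subsection{Distributed computing}

In the \textsf{LOCAL} model the vertices of $G=(V,E)$ have distinct identifiers and know $n$, $\Delta$ and $c$. They exchange messages with their neighbors in synchronous rounds, with no limit on message size or local computation. The abbreviation w.h.p.\ stands for probability $1-O(n^{-\alpha})$, where $\alpha>0$ is any fixed constant.

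Some subroutines will run on auxiliary graphs whose nodes are disjoint subsets of $V$. Each node, and each union of two adjacent nodes, will have bounded diameter in $G$. One round on such a graph is simulated by $O(1)$ rounds on $G$.

\subsection{Vertex coloring}\label{sec:norm}

In a \emph{$(\deg+1)$-instance}, each vertex has a list of more colors than it has neighbors, and we must find a proper coloring from the lists. Let $\TD(n,\Delta)$ be the number of rounds needed to do this w.h.p.\ in graphs with at most $n$ vertices and maximum degree at most $\Delta$.

\begin{thm}[\cite{BEPS16}]\label{thm:list}
$\TD(n,\Delta)=O(\log\Delta)+2^{O(\sqrt{\log\log n})}$.
\end{thm}

If $c>\Delta$, then Theorem~\ref{thm:main} asks for a single such instance. So assume that $k=\Delta-c\ge0$. As $k+1\le k_\Delta$, we have $(k+2)(k+3)\le c+k$, and hence $(k+2)^2\le c$. With $m=\lfloor\sqrt c\rfloor$, this gives $\Delta\le c+m-2$. We will only use $\Delta$ as an upper bound on the degrees, so we increase it (by a factor $1+o(1)$) and assume from now on that
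\begin{equation}\label{eq:par}
\Delta=c+m-2,\qquad m=(1+o(1))\sqrt\Delta,\qquad c\ge m^2 .
\end{equation}
Our $(\deg+1)$-instances have degrees less than $c$, so this change does not affect their cost. Asymptotic notation refers to $\Delta\to\infty$, and all implicit constants are absolute.

A graph is \emph{$k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable.

\begin{thm}[Gallai~\cite{Gal63}]\label{thm:gallai}
A $k$-critical graph with connected complement has at least $2k-1$ vertices.
\end{thm}

It follows that a $k$-critical graph with fewer than $5k/3$ vertices has a vertex adjacent to all the others. Indeed, the components of its complement induce $k_i$-critical graphs with $\sum k_i=k$. If none of them is a single vertex, then each has $k_i\ge3$, and so has at least $2k_i-1\ge5k_i/3$ vertices.

\subsection{Probabilistic tools}

We use two standard inequalities (see~\cite{McD98}).

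\begin{thm}[Chernoff]\label{thm:chernoff}
Let $T$ be a sum of independent random variables with values in $[0,b]$, let $\mu\ge\Exp T$, and let $0<\delta\le1$. Then
\[\Pr(T\ge(1+\delta)\mu)\le e^{-\delta^2\mu/(3b)}\quad\text{and}\quad\Pr(T\le(1-\delta)\Exp T)\le e^{-\delta^2\Exp T/(2b)}.\]
\end{thm}

\begin{thm}[McDiarmid]\label{thm:mcd}
Let $T$ be a function of $t$ independent random variables, such that changing one variable changes $T$ by at most $b$. Then $\Pr(T\le\Exp T-\lambda)\le e^{-2\lambda^2/(b^2t)}$ for all $\lambda>0$.
\end{thm}

Consider at most $n$ bad events, each of probability at most $p$, determined by independent variables. Suppose that each event shares variables with at most $D$ others. Let $\TL(n,D)$ be the number of rounds needed to find w.h.p.\ an outcome avoiding all the events, under a fixed polynomial criterion $apD^b<1$. For suitable constants $a$ and $b$, the following holds.

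\begin{thm}[\cite{CPS17,GHK18}]\label{thm:lll}
$\TL(n,D)=\min\{O(\log_Dn),\,2^{O(\log D+\sqrt{\log\log n})}\}$.
\end{thm}

Call an event \emph{negligible} if its probability is $\exp(-\Omega(\Delta^{0.1}))$. A union of $\poly\,\Delta$ negligible events is negligible. In all our applications, each variable and each bad event is attached to a vertex of $G$. A vertex carries at most $\poly\,\Delta$ bad events, which are negligible and depend only on variables at bounded distance. After merging the events at each vertex, we have $D=\poly\,\Delta$, and any fixed polynomial criterion holds for large $\Delta$. So all the bad events can be avoided in $O(\TL(n,\poly\,\Delta))$ rounds w.h.p. We call this \emph{one application of the Local Lemma}.

\subsection{The dense decomposition}

Set $d=\Delta^{0.65}$. A vertex is \emph{sparse} if its neighborhood spans at most $\binom\Delta2-d\Delta$ edges, and \emph{dense} otherwise. The next lemma is a variant of Reed's decomposition~\cite{Ree98}.

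\begin{lem}\label{lem:dec}
In $O(1)$ rounds, $V$ can be partitioned into a set $S$ of sparse vertices and \emph{dense components}, such that each dense component $X$ satisfies:
\begin{enumerate}
\item $|X|=\Delta\pm O(d)$, and $O(d\Delta)$ edges leave $X$;
\item each vertex of $X$ has at least $0.74\Delta$ neighbors in $X$;
\item each vertex outside $X$ has at most $0.8\Delta$ neighbors in $X$.
\end{enumerate}
In particular, $G[X]$ has diameter at most $2$.
\end{lem}

\begin{proof}
For a dense vertex $v$, let $X_v=\{u\in V:|N(u)\cap N(v)|\ge3\Delta/4\}$. The degree sum of $G[N(v)]$ is at least $\Delta^2-3d\Delta$. Thus $|N(v)|\ge\Delta-3d$, and
\[\sum_{u\in N(v)}\big(\Delta-|N(u)\cap N(v)|\big)\le3d\Delta.\]
Hence at most $3d\Delta$ edges leave $N(v)$, and $|N(v)\setminus X_v|\le12d$, and $|X_v\setminus N(v)|\le4d$. Properties (1)--(3) for $X_v$ follow. Also $v\in X_v$.

For dense vertices $v$ and $w$, write $v\sim w$ if $X_v$ meets $X_w$. In that case $|N(v)\cap N(w)|\ge\Delta/2$. Every pair in $(N(v)\cap N(w))\times(N(w)\setminus N(v))$ is an edge leaving $N(v)$ or a non-edge inside $N(w)$. There are at most $4d\Delta$ such pairs, so $|N(w)\setminus N(v)|\le8d$, and therefore $w\in X_v$. If $v\sim w\sim y$, then $|N(y)\setminus N(v)|\le16d$, so $y\in X_v$ and $v\sim y$.

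Thus $\sim$ is an equivalence relation, and equivalent vertices are at distance at most $2$. For each equivalence class take $X_v$, where $v$ is the member with least identifier. These sets are disjoint and cover all the dense vertices.
\end{proof}

For a vertex or subset $C$ of a dense component $X$, the edges between $C$ and $V\setminus X$ are the \emph{external edges} of $C$. Their number is denoted by $\ext(C)$, and their ends outside $X$ are the \emph{external neighbors} of $C$.

\section{Cliques with small external degree}\label{sec:private}

The lemma of this section shrinks the lists so that different dense components can no longer interfere, while each component can still be given distinct colors. If there is a spare color, we may decide afterwards which color to leave out.

\begin{lem}\label{lem:private}
Let $\Delta^{1/3}\le N\le\Delta$. Suppose that each dense component contains a given set $A$, with a palette $\Gamma_A$ and lists $L(u)\subseteq\Gamma_A$ for $u\in A$. Let $H$ be the graph formed by the edges of $G$ between different sets $A$. Assume that $H$ has maximum degree $O(N\Delta^{-0.2})$, and that for each $A$:
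\begin{enumerate}
\item $N/2\le|A|\le|\Gamma_A|\le\min\{N,|A|+1\}$;
\item each list $L(u)$ with $u\in A$ misses at most $0.01|A|$ colors of $\Gamma_A$;
\item each color of $\Gamma_A$ is missing from at most $0.9|A|$ of these lists.
\end{enumerate}
Then one application of the Local Lemma yields \emph{private lists} $P(u)\subseteq L(u)$, of size at most $2\Delta^{0.1}$, such that:
\begin{enumerate}
\item[(a)] $P(u)\cap P(w)=\emptyset$ for each edge $uw$ of $H$;
\item[(b)] for each $A$ and each $\Gamma\subseteq\Gamma_A$ with $|\Gamma|=|A|$, there is a bijection $\varphi:A\to\Gamma$ with $\varphi(u)\in P(u)$ for all $u\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Each vertex $u$ \emph{marks} each color of $L(u)$ independently with probability $p=\Delta^{0.1}/N$. A color is \emph{blocked} at $u$ if some neighbor of $u$ in $H$ marks it. Let $P(u)$ consist of the colors marked by $u$ and not blocked at $u$. Then (a) holds, and by Chernoff's bound the event $|P(u)|>2\Delta^{0.1}$ is negligible. It remains to show that the failure of (b) is negligible for a fixed $A$ and $\Gamma$, as $A$ has at most $N$ choices of $\Gamma$.

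Put $a=|A|$, and let $h=O(N\Delta^{-0.2})$ bound the degrees in $H$. First reveal the marks outside $A$. The number of colors of $\Gamma$ blocked at a given $u\in A$ is at most the number of marks that its neighbors place on $\Gamma$. The number of vertices of $A$ at which a given color $x$ is blocked is at most the sum of $|N_H(w)\cap A|$ over the vertices $w$ that mark $x$. Both bounds are sums of independent terms in $[0,h]$, with expectation at most $ahp=o(a)$. Each exceeds $0.01a$ with probability $\exp(-\Omega(a/h))$, which is negligible. Assume that none of them does.

Call a pair $(u,x)\in A\times\Gamma$ \emph{open} if $x\in L(u)$ and $x$ is not blocked at $u$. Each vertex lies in at most $0.02a$ pairs that are not open, and each color in at most $0.91a$. Now reveal the marks in $A$. Each open pair satisfies $x\in P(u)$ with probability $p$, independently of the others.

If $\varphi$ does not exist, Hall's theorem gives non-empty sets $I\subseteq A$ and $J\subseteq\Gamma$ with $|I|+|J|=a+1$, such that no open pair of $I\times J$ is marked. Let $t=\min\{|I|,|J|\}$. If $|J|\ge0.05a$, then $I\times J$ contains at least $0.03a|I|$ open pairs. Otherwise $|I|\ge0.95a$, and it contains at least $0.04a|J|$. For a given $t$ there are at most $2a^{2t}$ choices of $(I,J)$, since the larger set omits only $t-1$ elements of its side. So the failure probability is at most
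\[\sum_{t\ge1}2a^{2t}e^{-0.03apt},\]
which is negligible because $ap\ge\Delta^{0.1}/2$.
\end{proof}

\section{Graphs with chromatic number close to the maximum degree}\label{sec:main}

\subsection{Heavy classes}

We first group the vertices of each dense component into stable sets, each of which will be monochromatic. A vertex forming a set on its own is a \emph{singleton}. A set is \emph{heavy} if it has more than $2m/3$ vertices.

\begin{lem}\label{lem:classes}
Every $c$-colorable dense component $X$ has a partition into at most $c$ stable sets, called \emph{classes}, with the following properties.
\begin{enumerate}
\item[(a)] All but $O(d)$ vertices of $X$ are singletons.
\item[(b)] Every class $C$ that is not heavy has $\ext(C)\le0.8\Delta$.
\item[(c)] At most one class is heavy. Suppose that $C$ is heavy, that $|C|=s$, and that $r$ other classes have more than one vertex. Then $s\le m$, every singleton $z$ has $\ext(z)\le m-s<m/3$, and
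\[\ext(C)+r\le s(m-1)+5(m-s)\le m(m-1).\]
\end{enumerate}
\end{lem}

\begin{proof}
Partition $X$ into $c$ possibly empty stable sets, minimizing the sum of the squares of their sizes. The classes are the non-empty sets. If $|X|\le c$, all vertices are singletons. Otherwise no set is empty, and at most $2(|X|-c)=O(d)$ vertices are not singletons. This proves (a). By Lemma~\ref{lem:dec}(2), a class with at most three vertices has at most $0.78\Delta$ external edges. So we may assume that some class has at least four vertices. In particular there are exactly $c$ classes.

Minimality has two consequences.
\begin{itemize}
\item A vertex in a class of size $s$ has a neighbor in every class of size at most $s-2$. Otherwise we could move it to that class.
\item A singleton $z$ has a neighbor in every other class of size $1$ or $2$. Otherwise we could move $z$ to that class, and fill its place with a vertex from a class of size at least $4$.
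\end{itemize}
So a singleton $z$ has a neighbor in each of the other $c-1$ classes, and is adjacent to all vertices of the classes of size at least $3$. Let $f(z)$ count the classes of size $2$ whose vertices are both adjacent to $z$. Since $z$ has degree at most $(c-1)+(m-1)$,
\begin{equation}\label{eq:budget}
\ext(z)+f(z)+\sum_{C:\,|C|\ge3}(|C|-1)\le m-1 .
\end{equation}

Let $C$ be a class of size $s\ge4$, and let $t$ be the number of other classes of size at least $s-1$. By~\eqref{eq:budget}, $t(s-2)\le m-s$. Hence $s\le m$ and $st\le2(m-s)$. Each vertex of $C$ has at least $c-1-t$ neighbors in $X$, so
\begin{equation}\label{eq:ext}
\ext(C)\le s(m-1+t)\le s(m-1)+2(m-s).
\end{equation}
For $s\le2m/3$ this is at most $(2/3+o(1))\Delta$, which proves (b).

Now let $C$ be heavy. By~\eqref{eq:budget}, no other class is heavy and every singleton $z$ has $\ext(z)\le m-s$. Suppose that $r_2$ classes have size $2$, and that $r_3$ classes other than $C$ have size at least $3$. Any two vertices of $X$ have at least $1.48\Delta-|X|\ge0.47\Delta$ common neighbors in $X$. By (a), these include more than a third of the singletons. By averaging, some singleton $z$ has $f(z)\ge r_2/3$, and then~\eqref{eq:budget} gives $r_2/3+2r_3\le m-s$. Thus $r=r_2+r_3\le3(m-s)$. Adding this to~\eqref{eq:ext} proves (c).
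\end{proof}

A singleton $z$ is \emph{typical} if $\ext(z)\le\Delta^{0.7}$. A class that is neither heavy nor a typical singleton is \emph{atypical}. By Lemmas~\ref{lem:dec}(1) and~\ref{lem:classes}(a), each dense component has $O(d\Delta^{0.3})=o(\Delta)$ atypical classes and $\Delta-o(\Delta)$ typical vertices. In a component with a heavy class, all singletons are typical.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Let $Y$ be the set of the last $\lfloor m/2\rfloor$ colors. These colors are used only in the final step. In Step~1, each dense component sets aside a few typical vertices, which will eventually take colors from $Y$. In Step~2, a single random experiment colors the atypical classes and creates repeated colors around the vertices of $S$. In Step~3, Lemma~\ref{lem:private} colors the remaining typical vertices that were not set aside. Steps~4 and~5 color $S$ and then the heavy classes, by solving $(\deg+1)$-instances. Each heavy class may take the color of one singleton of its component. In Step~6, these singletons and the vertices set aside are colored from $Y$.

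\subsection{Proof of Theorem~\ref{thm:main}}

Compute the decomposition of Lemma~\ref{lem:dec}. In $O(1)$ rounds, each dense component $X$ tests whether $G[X]$ is $c$-colorable. If it is not, it contains a $(c+1)$-critical subgraph on at most $|X|<5(c+1)/3$ vertices. By the remark after Theorem~\ref{thm:gallai}, this subgraph lies in the closed neighborhood of one of its vertices, and that vertex outputs it. (The other vertices then halt when the time bound expires.)

From now on we assume that every dense component is $c$-colorable and has computed its classes. We will construct a $c$-coloring of $G$.

\medskip\noindent\textbf{Step 1: setting vertices aside.}
Each typical vertex becomes a \emph{candidate} independently with probability $\Delta^{-0.4}$. By Chernoff's bound, it is negligible that a given component has fewer than $\Delta^{0.6}/2$ candidates. It is also negligible that a given typical vertex has more than $2\Delta^{0.3}$ candidates among its external neighbors. We avoid all these events with one application of the Local Lemma.

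Each component $X$ picks a set $R_X$ of its candidates. The size of $R_X$ is $|Y|-1$ if $X$ has a heavy class, and $|Y|$ otherwise. With $R=\bigcup_XR_X$, we have:
\begin{equation}\label{eq:R}
\text{each typical vertex has at most $2\Delta^{0.3}$ external neighbors in $R$.}
\end{equation}
Lemma~\ref{lem:private} therefore applies to the sets $R_X$, with $N=|Y|$ and with all palettes and lists equal to $Y$. We store the resulting private lists $P(u)\subseteq Y$, for $u\in R$, until Step~6.

\medskip\noindent\textbf{Step 2: a random partial coloring.}
We define an auxiliary graph $F$. Its \emph{nodes} are the vertices of $S$ and the classes that are neither heavy nor contained in $R$. Each component $X$ loses exactly $|Y|$ classes in this way, so it contains at most $c-|Y|$ nodes. A node outside $X$ sends at most $0.8\Delta$ edges of $G$ to $X$, by Lemmas~\ref{lem:dec}(3) and~\ref{lem:classes}(b). We say that it is \emph{close} to $X$ if it sends at least $\Delta^{0.9}$. Two nodes are adjacent in $F$ if
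\begin{enumerate}
\item[(i)] an edge of $G$ joins them, or
\item[(ii)] they lie in the same dense component, or
\item[(iii)] they are close to the same dense component.
\end{enumerate}
A node is close to at most $\Delta^{0.1}$ components, and $O(d\Delta^{0.1})$ nodes are close to any one component. So each node meets $O(\Delta^{0.85})$ edges of type~(iii), and $F$ has maximum degree at most $2\Delta$.

For $v\in S$, let $U_v$ be the set of nodes that contain a neighbor of $v$. Call $v$ \emph{crowded} if $|U_v|>\Delta-2m$. We first check that crowded vertices are still fairly sparse in $F$.

\begin{lem}\label{lem:pairs}
If $v$ is crowded, then $\Omega(\Delta^{1.55})$ pairs of nodes of $U_v$ are non-adjacent in $F$.
\end{lem}

\begin{proof}
Suppose first that some component $X$ contains $a\ge\Delta^{0.9}/2$ nodes of $U_v$. Since $a\le0.8\Delta$, at least $\Delta/6$ nodes of $U_v$ lie outside $X$. Between these two groups there are $O(d\Delta)$ edges of type~(i) and $O(a\Delta^{0.85})$ edges of type~(iii). This leaves $\Omega(\Delta^{1.9})$ non-adjacent pairs.

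Now suppose that every component contains fewer than $\Delta^{0.9}/2$ nodes of $U_v$. Call a node \emph{plain} if it is a vertex of $S$ that is close to no component. If $u\in U_v$ is not plain, there is a component $X$ such that $u$ sends at most $\Delta-\Delta^{0.9}$ edges of $G$ to $V\setminus X$. Indeed, take the component containing $u$ if $u$ is a class, and a component to which $u$ is close otherwise. The number of $F$-neighbors of $u$ in $U_v$ is then at most
\[\Delta^{0.9}/2+(\Delta-\Delta^{0.9})+O(\Delta^{0.85}),\]
so $u$ has at least $\Delta^{0.9}/3$ non-neighbors in $U_v$. If at least $d/4$ nodes of $U_v$ are not plain, we obtain $\Omega(d\Delta^{0.9})=\Omega(\Delta^{1.55})$ non-adjacent pairs.

Otherwise $U_v$ contains at least $\Delta-d/2$ plain nodes, which form at least $\binom\Delta2-d\Delta/2$ pairs. They are neighbors of the sparse vertex $v$, and $F$ and $G$ agree on them. So at least $d\Delta/2$ of these pairs are non-adjacent.
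\end{proof}

\begin{lem}\label{lem:trial}
One application of the Local Lemma and one $(\deg+1)$-instance yield a proper partial coloring of $F$, using no color of $Y$, such that:
\begin{enumerate}
\item[(a)] all atypical classes are colored, and each dense component has at most $0.01\Delta$ colored typical vertices;
\item[(b)] for each dense component $X$ and color $x$, at most $0.81\Delta$ edges of $G$ join $X$ to nodes of color $x$ outside $X$;
\item[(c)] for each crowded $v$, at least $2m$ colors appear twice or more on $U_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the set of the first $\lfloor0.01\Delta\rfloor$ colors, and let $q=\lfloor\Delta^{0.7}\rfloor$. Split the colors outside $Y\cup Z$ into $q$ \emph{blocks}, each of size at least $0.98\Delta/q$. Every node draws a \emph{ticket} from $\{1,\dots,10\Delta\}$, and every atypical class also draws a block. All choices are uniform and independent. A node is colored with its ticket if the ticket lies in $Z$ and no $F$-neighbor drew the same ticket. There are three kinds of bad events.

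\smallskip
\emph{An atypical class has at least $0.9\Delta/q$ atypical $F$-neighbors that drew its block.} It has at most $0.8\Delta+o(\Delta)$ atypical $F$-neighbors in total, so this is negligible by Chernoff's bound.

\smallskip
\emph{For a component $X$ and a color $x$, more than $0.01\Delta$ edges of $G$ join $X$ to outside nodes that are not close to $X$ and that drew $x$, as a ticket or within a block.} The number of such edges is a sum of independent terms in $[0,\Delta^{0.9}]$, one per node. Its expectation is $O(d\Delta/q)=o(\Delta)$. So this too is negligible by Chernoff's bound.

\smallskip
\emph{The colors given by the tickets violate \textup{(c)} for a crowded vertex $v$.} Let $W$ count the colors of $Z$ that are drawn as a ticket by exactly two nodes of $U_v$, these two being non-adjacent. By Lemma~\ref{lem:pairs},
\[\Exp W\ge|Z|\cdot\Omega(\Delta^{1.55})\cdot(10\Delta)^{-2}\big(1-\tfrac1{10\Delta}\big)^{\Delta}=\Omega(\Delta^{0.55}).\]
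The variable $W$ depends on at most $\Delta$ tickets, and each affects it by at most $2$. By McDiarmid's inequality, the event $W<\Exp W/2$ is negligible. Fix the tickets on $U_v$ so that $W\ge\Exp W/2$. Each of the $W$ pairs gets its color, unless a node outside $U_v$ is adjacent to the pair and draws the same ticket. Nodes outside $U_v$ do this independently, and each spoils at most one pair. The expected number of nodes that do so is at most $W\cdot4\Delta/(10\Delta)=0.4W$. By Chernoff's bound, outside a negligible event at least $W/2\ge2m$ pairs get their colors.

\smallskip
Avoid all the bad events with the Local Lemma. Then color each atypical class that is still uncolored from its own block. Only neighbors with the same block can conflict, so this is a $(\deg+1)$-instance.

Property (c) holds by construction. So does (a), because the colored typical vertices of a component have distinct colors from $Z$. For (b), the nodes close to $X$ form a clique of $F$. At most one of them has color $x$, and it sends at most $0.8\Delta$ edges to $X$. The other nodes of color $x$ outside $X$ send at most $0.01\Delta$.
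\end{proof}

Give each vertex the color of its node, if it has one. This is a proper partial coloring of $G$ in which the colored classes of any one component have distinct colors. The edges of type~(iii) play no further role.

\medskip\noindent\textbf{Step 3: the typical vertices.}
Let $A_X$ be the set of uncolored typical vertices of $X\setminus R_X$. By Lemma~\ref{lem:trial}(a), $|A_X|\ge0.98\Delta$. Since $X$ contains at most $c-|Y|$ nodes, we can choose a palette of exactly $|A_X|$ colors that are outside $Y$ and do not yet appear on $X$. For $u\in A_X$, let $L(u)$ be this palette without the colors of the external neighbors of $u$.

Each $u\in A_X$ has at most $\Delta^{0.7}$ external neighbors, so its list misses at most $\Delta^{0.7}$ colors. By Lemma~\ref{lem:trial}(b), each color is missing from at most $0.81\Delta\le0.9|A_X|$ lists. Apply Lemma~\ref{lem:private} with $N=\Delta$, and color each $A_X$ by the bijection it provides. All classes are now colored, except the heavy ones and those in $R$.

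\medskip\noindent\textbf{Step 4: the sparse vertices.}
Give each uncolored $v\in S$ the list of colors outside $Y$ that appear on none of its neighbors. Count the distinct colors on the neighbors of $v$, together with its uncolored neighbors in $S$. The total is at most $|U_v|$, and at most $|U_v|-2m$ if $v$ is crowded, by Lemma~\ref{lem:trial}(c). In both cases it is at most $\Delta-2m<c-|Y|$. So the uncolored part of $S$ is a $(\deg+1)$-instance, which we solve.

\medskip\noindent\textbf{Step 5: the heavy classes.}
Let $C$ be the heavy class of a component $X$. Its list consists of the colors outside $Y$ that appear neither on an external neighbor of $C$ nor on another class of $X$ with more than one vertex. The colors of the singletons of $X$ are ignored. Two heavy classes conflict if an edge of $G$ joins them.

By Lemma~\ref{lem:classes}(c) and~\eqref{eq:par}, the number of colors excluded from the list, other than those of $Y$, plus the number of classes conflicting with $C$ is at most
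\begin{equation}\label{eq:heavy}
\ext(C)+r\le m(m-1)<c-|Y|.
\end{equation}
So the heavy classes form a $(\deg+1)$-instance, which we solve. The color of $C$ may also appear on a singleton of $X$, and on at most one. If it does, we uncolor this singleton and call it \emph{displaced}. The partial coloring is again proper and uses no color of $Y$. Only $R$ and the displaced vertices are uncolored.

\medskip\noindent\textbf{Step 6: the reserved colors.}
Give each displaced vertex $z$ the list of colors of $Y$ that lie in no private list $P(u)$ of an external neighbor $u\in R$ of $z$. As $z$ is typical, \eqref{eq:R} shows that this list has at least $|Y|-4\Delta^{0.4}>m/3$ colors. Each component has at most one displaced vertex, so $z$ has at most $\ext(z)<m/3$ displaced neighbors. We solve this last $(\deg+1)$-instance.

If $X$ has a displaced vertex, then $|R_X|=|Y|-1$. So in every case we can choose $|R_X|$ colors of $Y$ that do not yet appear on $X$. By Lemma~\ref{lem:private}(b), we can assign them bijectively to $R_X$, with each vertex $u$ receiving a color of $P(u)$. This creates no conflict inside $X$. It creates none with a displaced vertex of another component, by the choice of the lists above. It creates none with another set $R_{X'}$, by Lemma~\ref{lem:private}(a). We have obtained a $c$-coloring of $G$.

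\medskip

The Local Lemma was applied twice in Step~1, and once in each of Steps~2 and~3. One $(\deg+1)$-instance was solved in each of Steps~2, 4, 5 and~6. Everything else takes $O(1)$ rounds. This gives the first bound in Theorem~\ref{thm:main}, and the second follows from Theorems~\ref{thm:list} and~\ref{thm:lll}.\hfill$\Box$

\subsection{Summary of our contributions}

Several ingredients above are not new. From Molloy and Reed~\cite{MR14} we take the idea of contracting the classes of a well-chosen coloring of each dense component, the edges of type~(iii), and the invariant in Lemma~\ref{lem:trial}(b). The creation of repeated colors by a random trial also comes from their work. Running such a trial first and finishing the sparse vertices after the dense ones is the order used by Harris, Schneider and Su~\cite{HSS16}.

Coloring a near-clique from short random lists by a matching argument goes back to Assadi, Chen and Khanna~\cite{ACK19}. Subsampling followed by matchings is also how cliques are completed in~\cite{FHJM26}. The blocks of Lemma~\ref{lem:trial} are an instance of palette splitting, as in~\cite{HMN22}. The sets $R_X$ resemble the put-aside sets of~\cite{HKNT22}. Reserved colors, and the transfer of a color from one vertex of a near-clique to another, appear in~\cite{FHN24}.

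Our contribution is to treat the heavy classes by displacement, and to notice how much this makes unnecessary. The last two families of vertices colored from $[c]\setminus Y$, namely $S$ and the heavy classes, may be colored arbitrarily from their lists. So no randomness has to be maintained while coloring them, and the iterated process disappears. A heavy class with almost all its neighbors in another component needs no special care, so there are no contractions across components. Reducers, near-reducers and hollow components need not be distinguished. All that we need to know about the inside of a component is Lemma~\ref{lem:classes}.

\section{Concluding remarks}\label{sec:conc}

Bamas and Esperet~\cite{BE19} asked what happens when $c=\Delta-k_\Delta$ and $\Delta>(k_\Delta+1)(k_\Delta+2)$. A small change to the proof shows that Theorem~\ref{thm:main} also holds for $c=\Delta-k_\Delta$ whenever $\Delta\ge(k_\Delta+1)(k_\Delta+3)$. This covers about half of all values of $\Delta$.

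To see this, take $m=k_\Delta+2$. Then~\eqref{eq:par} holds with $c>m(m-1)$ in place of $c\ge m^2$, and the latter inequality was used only in~\eqref{eq:heavy}. For a heavy class of size $s\le m-1$, Lemma~\ref{lem:classes}(c) still gives $\ext(C)+r\le(m-1)^2+5<c-|Y|$. If $s=m$, the same lemma gives $\ext(C)\le m(m-1)<c$. Moreover, by~\eqref{eq:budget} and the bound $r\le3(m-s)$, the other $c-1$ classes of the component are singletons with no external neighbors. Skip the classes of size $m$ in Step~5. After Step~6, color them by one more $(\deg+1)$-instance, using all $c$ colors and considering only external edges. Then recolor the singletons of each such component with the other $c-1$ colors. The argument does not cover the range $(k_\Delta+1)(k_\Delta+2)<\Delta<(k_\Delta+1)(k_\Delta+3)$.

\medskip

Both subroutines are used as black boxes. Hence any faster algorithm for $(\deg+1)$-list coloring, or for the Local Lemma under a polynomial criterion, can be substituted in Theorem~\ref{thm:main}. See~\cite{HKNT22} and~\cite{FGHMN26} for progress on these two problems.

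\end{document}
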